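\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Fell}{\mathcal{F}}
\newcommand{\Boot}{\mathfrak{B}}
\newcommand{\Prop}{\mathfrak{P}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{span}

\title[Groupoid models for actions and coactions]{Groupoid models for discrete group actions and coactions on Kirchberg algebras}
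\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which minimal coactions of a countable group on a nuclear C*-algebra, with a Kirchberg algebra as fixed point algebra, are induced by a cocycle on a twisted effective \'etale groupoid. This happens if and only if the dual action belongs to the equivariant bootstrap class. Likewise, an amenable outer action of a countable group on a stable Kirchberg algebra is cocycle conjugate to an action preserving a Cartan subalgebra if and only if it belongs to that class. For torsion-free groups with the Haagerup property, the only obstruction is the ordinary UCT. The main step is to show that every object of the equivariant bootstrap class is equivalent to an action on a Fell algebra.
\end{abstract}

\maketitle

\section{Introduction}

\'Etale groupoids describe many C*-algebras together with many of their symmetries. By Renault's theorem \cite{Ren}, a separable C*-algebra comes from a twisted effective \'etale groupoid $G$ precisely when it has a Cartan subalgebra. A continuous cocycle $c\colon G\to\Gamma$ into a discrete group then induces a coaction $\delta_c$. Komura \cite{Kom} proved that every coaction on $C^*_r(G)$ which fixes $C_0(G^{(0)})$ has this form, and he deduced a Galois correspondence for such coactions. See \cite{BFPR} for an earlier result on gradings, and \cite{KM,Kom2} for recent developments. Komura's theorem takes as given a Cartan subalgebra inside the fixed point algebra. We study the question which comes before it: \emph{which coactions fix some Cartan subalgebra?} In dual form, the question is which group actions leave some Cartan subalgebra invariant.

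Without a group, the answer is known for Kirchberg algebras. A Cartan subalgebra exists if and only if the UCT holds, by work of Spielberg \cite{Sp1}, Katsura \cite{Kat08}, Li and Renault \cite{LR}, and Barlak and Li \cite{BL1}. Li \cite{Li} extended this to all classifiable C*-algebras. With a group, much less is known. Spielberg \cite{Sp2} and Katsura \cite{Kat08} used combinatorial models to realise given actions of certain finite groups on K-groups. Barlak and Li \cite{BL1,BL2} found invariant Cartan subalgebras for special actions of finite cyclic groups, namely approximately representable and Rokhlin actions under UCT and UHF-absorption hypotheses. They also showed that the UCT problem is equivalent to the existence of invariant Cartan subalgebras for certain finite order automorphisms of $\mathcal O_2$. These constructions rest on classification by computable K-theoretic invariants. For a general group $\Gamma$, Gabe and Szab\'o \cite{GS} classify amenable outer actions on Kirchberg algebras by their $\KK^\Gamma$-equivalence class, but no such invariant is available for this class.

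We answer both questions in the Kirchberg setting for all countable groups. Let $\Boot^\Gamma$ be the localising subcategory of $\KK^\Gamma$ generated by the algebras $c_0(\Gamma/H)$ for finite cyclic subgroups $H$. For finite $\Gamma$, this is the usual equivariant bootstrap class. We prove that an amenable outer action on a stable Kirchberg algebra is cocycle conjugate to an action preserving a Cartan subalgebra if and only if it belongs to $\Boot^\Gamma$ (Theorem \ref{thm action}). A minimal coaction on a nuclear C*-algebra, with a Kirchberg algebra as fixed point algebra, is induced by a cocycle if and only if its dual action belongs to $\Boot^\Gamma$ (Theorem \ref{thm coaction}). If $\Gamma$ has the Haagerup property, this is a condition on the finite subgroups alone. If $\Gamma$ is also torsion-free, it is just the UCT (Corollary \ref{cor Haagerup}). This covers, for instance, $\Z^n$, free groups and the duals of compact connected abelian groups. Twists cannot be avoided, even for $\Gamma=(\Z/3\Z)^2$ (Example \ref{ex twist}).

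The main step is a range theorem: every object of $\Boot^\Gamma$ is $\KK^\Gamma$-equivalent to an action on a Fell algebra (Theorem \ref{thm Fell model}). One would like to build the model by attaching cells. The difficulty is that the mapping cone of a homomorphism with higher multiplicity is usually not a Fell algebra, and it need not have a Cartan subalgebra. We show that every equivariant K-theory class of a Fell algebra can be assembled from homomorphisms of multiplicity one (Theorem \ref{thm geometric}). The idea is to replace a unitary by its space of eigenlines. It is a twisted equivariant form of the Segal--Becker splitting \cite{Seg,Bec}, and we implement it by Dold's fixed point transfer \cite{Dol}. Khorami \cite{Kho} proved a related statement for non-equivariant twisted K-homology by other means. We then pass to Kirchberg algebras by Kumjian's construction \cite{Kum}, which was made equivariant by Meyer \cite{Mey} and by Ozawa and Suzuki \cite{OS}. The proof that the bootstrap condition is necessary follows \cite{BL1}.

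Section 2 collects the results that we quote. In Section 3, we first construct the Fell models, then the Kirchberg models, and finally apply them to actions and coactions.

\section{Preliminaries}

Throughout, $\Gamma$ is a countable discrete group. C*-algebras are separable, apart from multiplier algebras and algebras of all bounded operators or functions. \'Etale groupoids are second countable, locally compact and Hausdorff. We write $\K$ for the compact operators on $\ell^2(\N)$, and $SA=C_0(\R)\otimes A$.

\subsection{Cartan subalgebras}

A maximal abelian subalgebra $D\subset A$ is a Cartan subalgebra if it contains an approximate unit of $A$, is the range of a faithful conditional expectation, and has normalisers which span a dense subspace of $A$. By \cite{Ren}, such a pair is isomorphic to $(C^*_r(G,\Sigma),C_0(G^{(0)}))$ for a canonical twist $\Sigma$ over an effective \'etale groupoid $G$. In particular, automorphisms of $A$ preserving $D$ act on $(G,\Sigma)$. For any twisted \'etale groupoid, $C^*_r(G,\Sigma)$ is nuclear if and only if $G$ is amenable \cite{Tak}.

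\subsection{Discrete group actions and coactions}

An action of $\Gamma$ on a nuclear C*-algebra $B$ is amenable if and only if $B\rtimes_r\Gamma$ is nuclear, and then the full and reduced crossed products agree \cite{AD}. Amenability passes to ideals, quotients, extensions, direct sums, equivariantly Morita equivalent algebras and tensor products with nuclear $\Gamma$-algebras. Actions induced from finite subgroups are amenable. See \cite{AD,BEW}. An action $\alpha$ is outer if no $\alpha_g$ with $g\neq e$ is implemented by a unitary multiplier. A Kirchberg algebra is a nuclear, simple, purely infinite C*-algebra.

\begin{thm}[\cite{GS}]\label{thm GS}
Two amenable outer actions of $\Gamma$ on stable Kirchberg algebras are cocycle conjugate if they are $\KK^\Gamma$-equivalent.
\end{thm}

A coaction is an injective nondegenerate *-homomorphism $\delta\colon A\to A\otimes C^*_r(\Gamma)$ satisfying the coaction identity. The spectral subspaces $A_s=\{a\mid\delta(a)=a\otimes\lambda_s\}$ span a dense subspace of $A$, and there are contractive $A_e$-bimodule projections $\Phi_s\colon A\to A_s$. We call $\delta$ \emph{minimal} if every $A_s$ is nonzero and only the scalars in $M(A)$ commute with $A_e$. The crossed product is
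\[
A\rtimes_\delta\Gamma=\overline{\Span}\{a\otimes e_{s,t}\mid s,t\in\Gamma,\ a\in A_{st^{-1}}\}\subset A\otimes\K(\ell^2\Gamma),
\]
with the dual action $\widehat\delta_g(a\otimes e_{s,t})=a\otimes e_{sg^{-1},tg^{-1}}$. If $p=1\otimes e_{e,e}$, then Katayama duality identifies $A$ with the full corner $p((A\rtimes_\delta\Gamma)\rtimes_r\Gamma)p$, preserving the gradings by $\Gamma$.

We say that $\delta$ is \emph{induced by a cocycle} if $A\cong C^*_r(G,\Sigma)$ for a twisted effective \'etale groupoid with a continuous cocycle $c\colon G\to\Gamma$, in such a way that the sections supported in $c^{-1}(s)$ belong to $A_s$. The next proposition is the twisted version of Komura's result \cite{Kom}; compare \cite[Appendix A]{BFPR}.

\begin{prop}\label{prop Komura}
A coaction $\delta$ on $A$ is induced by a cocycle if and only if $A_e$ contains a Cartan subalgebra of $A$. In this case, $A_s$ is a closed linear span of normalisers for each $s$.
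\end{prop}

\begin{proof}
Only the ``if'' part and the last assertion need proof. Let $D=C_0(G^{(0)})\subset A_e$ be Cartan in $A=C^*_r(G,\Sigma)$, and let $n$ be a section with compact support in an open bisection. For $d\in D$, choose $d'\in D$ with $dn=nd'$ and $d'n^*=n^*d$. Then $d\Phi_s(n)n^*=\Phi_s(n)n^*d$, so $\Phi_s(n)n^*\in D$. Hence $\Phi_s(n)=\lim_k\Phi_s(n)(n^*n)^{1/k}$ lies in $\overline{Dn}$ and is a normaliser. This gives the last assertion.

Let $U_s$ be the union of the open supports of the normalisers in $A_s$. These open sets cover $G$ and satisfy $U_sU_t\subset U_{st}$. They are disjoint, since two normalisers with overlapping supports have a common nonzero $D$-multiple. Put $c=s$ on $U_s$.
\end{proof}

\subsection{Equivariant Kasparov categories}\label{subsec KK}

We use the following facts from \cite{MN}. The category $\KK^\Gamma$ is triangulated, and countable direct sums are coproducts. An extension with an equivariant completely positive contractive section gives an exact triangle. For a finite subgroup $H$, induction is left adjoint to restriction. The counit is the diagonal embedding $c_0(\Gamma/H)\otimes B\to\K(\ell^2(\Gamma/H))\otimes B$, followed by the Morita equivalence with $B$. We put
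\[
K^H_k(B)=\KK^H(C_0(\R^k),B)\cong\KK^\Gamma(c_0(\Gamma/H)\otimes C_0(\R^k),B)\qquad(k=0,1).
\]
This is the countable group $K_k(B\rtimes H)$.

\begin{defi}
The \emph{equivariant bootstrap class} $\Boot^\Gamma$ is the localising subcategory of $\KK^\Gamma$ generated by the algebras $c_0(\Gamma/H)$, where $H$ runs over the finite cyclic subgroups of $\Gamma$, including the trivial one.
\end{defi}

An object $N\in\Boot^\Gamma$ is zero if $K^H_*(N)=0$ for all finite cyclic $H$. For a finite group $F$, Meyer and Nadareishvili \cite{MNa}, using a result of Arano and Kubota, proved that $\Boot^F$ consists of the objects which are $\KK^F$-equivalent to actions on type I algebras. It also contains equivariant inductive limits of type I algebras, since these are homotopy colimits. For the trivial group, it is the UCT class.

Let $\Prop^\Gamma$ be the localising subcategory generated by all algebras induced from finite subgroups. It contains every proper $\Gamma$-algebra \cite[Section 7]{MN}. It is all of $\KK^\Gamma$ if $\Gamma$ has the Haagerup property (\cite{HK} and \cite[Section 8]{MN}). Finally, we need Tu's theorem in the form used in the proof of \cite[Theorem 3.1]{BL1}.

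\begin{thm}[\cite{Tu}]\label{thm Tu}
Let $\mathcal G$ be an amenable \'etale groupoid. There are a proper $\mathcal G$-space $Z$ and a $\mathcal G$-$C_0(Z)$-algebra $\mathcal A$ which is $\KK^{\mathcal G}$-equivalent to $C_0(\mathcal G^{(0)})$ and is an inductive limit of type I $\mathcal G$-$C_0(Z)$-algebras. Moreover, crossed products of type I algebras by proper groupoids are of type I.
\end{thm}

\subsection{Fell algebras}

A positive element $a\in A$ is \emph{abelian} if $\overline{aAa}$ is commutative. Equivalently, $a$ has rank at most one in every irreducible representation. A \emph{Fell algebra} is a C*-algebra which is generated as an ideal by its abelian elements. If $a$ is abelian, then $\{\pi\in\widehat A\mid\pi(a)\neq0\}$ is open and Hausdorff. The Fell algebras with Hausdorff spectrum are exactly the continuous-trace algebras. See \cite{HKS}. We denote by $\Fell^\Gamma$ the class of Fell algebras with an amenable action of $\Gamma$.

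\section{Main theorems}

In the first three subsections, we represent the objects of $\Boot^\Gamma$ by Fell algebras. In the fourth, we convert these into actions on Kirchberg algebras. The last subsection contains the characterisations announced in the introduction.

\subsection{Geometric classes between Fell algebras}

\begin{defi}
Let $A,B\in\Fell^\Gamma$. An equivariant *-homomorphism $\varphi\colon A\to B$ is \emph{admissible} if $A$ is generated as an ideal by abelian elements whose images are abelian. A class $\kappa\in\KK^\Gamma(A,B)$ is \emph{geometric} if $\kappa=[q]\circ[p]^{-1}$, where $p\colon Z\to A$ and $q\colon Z\to B$ are equivariant surjections, $Z\in\Fell^\Gamma$, and $p$ is a $\KK^\Gamma$-equivalence.
\end{defi}

Surjections and inclusions of hereditary subalgebras are admissible. For admissible maps $\varphi\colon A\to C$ and $\psi\colon B\to C$, put
\[
M(\varphi,\psi)=\{(a,f,b)\in A\oplus C([0,1],C)\oplus B\mid f(0)=\varphi(a),\ f(1)=\psi(b)\}.
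\]
This is an extension of $A\oplus B$ by $SC$. If $a$ and $\varphi(a)$ are abelian, then so is $(a,(1-t)\varphi(a),0)$, and similarly for $b$. Hence $M(\varphi,\psi)\in\Fell^\Gamma$. The projections $p_A$ and $p_B$ are surjective, and $\varphi p_A$ is homotopic to $\psi p_B$. The map $p_A$ has an equivariant completely positive contractive section, and its kernel is the mapping cone of $\psi$. So $p_A$ is a $\KK^\Gamma$-equivalence whenever $\psi$ is.

\begin{lem}\label{lem calculus}
The following hold for algebras in $\Fell^\Gamma$.
\begin{enumerate}
\item The class of an admissible map is geometric. Composites of geometric classes are geometric, and so are inverses of invertible geometric classes.
\item If countably many classes $\kappa_i\colon A_i\to B$ are geometric, then so is the induced class $\bigoplus_iA_i\to B$. Sums of geometric classes are geometric.
\item Let $H\subset\Gamma$ be finite. If $\kappa\in\KK^H(A,B)$ is geometric, where $A\in\Fell^H$ and $B\in\Fell^\Gamma$, then so is its adjoint $\Ind_H^\Gamma A\to B$.
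\item Let $W$ be a finite-dimensional unitary representation of $\Gamma$ which is trivial, or which is arbitrary if $\Gamma$ is finite cyclic. There is an invertible class $\beta_W\in\KK^\Gamma(\C,C_0(W))$ such that $\beta_W\otimes\id_A$ is geometric for all $A\in\Fell^\Gamma$.
\item Negatives of geometric classes are geometric.
\item Every geometric class $\kappa\colon A\to B$ is followed in an exact triangle by a geometric class $B\to C$ with $C\in\Fell^\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For an admissible map $\varphi$, take $Z=M(\varphi,\id)$. For $\kappa=[q][p]^{-1}$ and $\kappa'=[q'][p']^{-1}$, the algebra $M(q,p')$ represents $\kappa'\kappa$. For inverses, exchange $p$ and $q$.

(2) Taking direct sums shows that $\bigoplus\kappa_i\colon\bigoplus A_i\to\bigoplus B$ is geometric. Compose it with the diagonal embedding $\bigoplus B\to\K\otimes B$ and the inverse of a corner embedding $B\to\K\otimes B$. Both embeddings are admissible. For sums, use also the admissible map $a\mapsto(a,a)$.

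(3) The class $\Ind_H^\Gamma\kappa$ is geometric. So is the counit, as it is given by the admissible maps
\[
c_0(\Gamma/H)\otimes B\longrightarrow\K(\ell^2(\Gamma/H)\oplus\C)\otimes B\longleftarrow B.
\]

(4) Since $W$ is a sum of characters, we may assume $\dim W=1$. Let $P=\mathbb P(W\oplus\C)=W\cup\{\infty\}$. The inclusion of $C_0(W)$ and the inclusion of the constants define an equivalence $\iota\colon C_0(W)\oplus\C\to C(P)$. Let $L$ be the tautological line bundle, and let $\beta_W$ be the first component of $\iota^{-1}[L]$. By the projective bundle theorem, $\beta_W$ is the Bott class times a unit of the representation ring, so it is invertible. The class $\iota\otimes\id_A$ is geometric by (2). The class $[L]\otimes\id_A$ is given by the admissible maps
\[
A\longrightarrow C(P)\otimes\operatorname{End}(W\oplus\C)\otimes A\longleftarrow C(P)\otimes A
\]
defined by the projections onto $L$ and onto $0\oplus\C$. Now apply (1).

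(5) By (4), $A$ is geometrically equivalent to $C_0(\R^2)\otimes A$, on which a reflection of $\R^2$ induces $-\id$.

(6) Write $\kappa=[q][p]^{-1}$. The mapping cone $M(q,0)$ contains $SB$ as an ideal. Take $C=SM(q,0)$ and the class $B\cong S^2B\to C$ obtained from (4).
\end{proof}

\subsection{K-theory classes of Fell algebras}

In this subsection, $H$ is a finite cyclic group. Our goal is the following theorem.

\begin{thm}\label{thm geometric}
For $C\in\Fell^H$, every element of $K^H_0(C)$ and of $K^H_1(C)$ is geometric.
\end{thm}

We begin with an $H$-algebra $C$ of continuous trace, with spectrum $X$. Put $C^s=C\otimes\K(\ell^2(H\times\N))$. The corner embedding $C\to C^s$ at an invariant vector is an admissible equivalence. We regard elements of $C^s$ as sections of a bundle of elementary algebras over $X$, with fibrewise trace $\tr$. The elements of $K^H_1(C)$ are the homotopy classes of invariant unitaries $u\in1+C^s$. The class of $u$ is that of the homomorphism $f\mapsto f(u)$ on $C_0(\T\setminus\{1\})$. We may restrict it to the arc $\{\re\lambda<0\}$, which we identify with an interval by the coordinate $\im\lambda$.

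Call $u$ \emph{tame} if $c=u-1$ has compact support and each point of $X$ has a neighbourhood on which $c=ece$, where $e\in C^s$ is a projection on that neighbourhood. Let $f\colon\T\to\T$ be equal to $1$ near $1$, and homotopic to the identity relative to $1$. Then $f(u)$ is tame for every $u$. So every class has a tame representative, and homotopic tame unitaries are joined by a tame unitary over $X\times[0,1]$.

\begin{lem}\label{lem theta}
For each $H$-algebra $C$ of continuous trace, there is a map $\theta\colon K^H_1(C)\to K^H_1(C)$ with the following properties.
\begin{enumerate}
\item All values of $\theta$ are geometric.
\item The maps $\theta$ commute with pull-back along proper equivariant maps of spectra, and with inclusions of invariant ideals.
\item If $u$ is tame and $u(x)-1$ has rank at most one for all $x$, then $\theta[u]=[u]$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: classes defined by equations.}
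Let $W$ be a finite-dimensional unitary representation of $H$ and let $\Omega\subset X\times W$ be open and invariant. Let $p$ be a continuous equivariant field of rank-one projections of $C^s$ over $\Omega$. Let $\Psi\colon\Omega\to W\times\R$ be a continuous equivariant map with compact zero set. Choose an invariant open neighbourhood $\Omega_0$ of the zero set which is relatively compact in $\Omega$, and an open ball $N$ around $0$ which misses $\Psi(\partial\Omega_0)$. Then
\[
C_0(N)\to C_0(W)\otimes C^s,\qquad f\mapsto(f\circ\Psi)\,p\ \text{ on }\Omega_0,\quad 0\ \text{ elsewhere},
\]
is an equivariant homomorphism. It is admissible, since its values have rank at most one. The inclusion $C_0(N)\subset C_0(W\times\R)$ is an equivalence. By Bott periodicity, the class of our homomorphism is therefore $\id_{C_0(W)}\otimes\langle\Psi,p\rangle$ for a unique $\langle\Psi,p\rangle\in K^H_1(C)$. This class is geometric by Lemma \ref{lem calculus}(1) and (4).

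The class $\langle\Psi,p\rangle$ depends only on the germ of $(\Psi,p)$ along the zero set. It is invariant under homotopies with compact total zero set. It does not change if we replace $W$ by $W\oplus W'$ and $\Psi$ by $\Psi\times\id_{W'}$.

\emph{Step 2: frames.}
Let $u=1+c$ be tame and invariant. For a rank-one projection $p$ in the fibre at $x$ with $c(x)p\neq0$, write $c\cdot p=c(x)pc(x)^*/\tr(c(x)pc(x)^*)$. This is the projection onto the image of the line of $p$ under $c(x)$. A \emph{frame} for $u$ consists of a representation $W$ as above, an equivariant real linear map $b\colon W\to C^s_{\mathrm{sa}}$, and a continuous equivariant map $(x,p)\mapsto j(x,p)\in W$, defined on these pairs, such that
\[
b(j(x,p))(x)=c\cdot p .
\]

Frames exist. Indeed, cover the support of $c$ by finitely many open sets $U$ on which $c=ece$, and on which there are $b_{U,k}\in C^s_{\mathrm{sa}}$ forming an orthonormal basis of the self-adjoint part of each fibre of $eC^se$. Let $(\chi_U)$ be a subordinate partition of unity on the support of $c$. Put
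\[
b(y)=\sum_{U,k}y_{U,k}b_{U,k},\qquad j(x,p)_{U,k}=\chi_U(x)\tr\big((c\cdot p)\,b_{U,k}(x)\big).
\]
To make these maps equivariant, take the direct sum of their $H$-translates and divide $j$ by $|H|$. To make $W$ complex, add a second copy of it on which $b$ vanishes. In this frame, $j(x,p)$ depends only on $x$ and $c\cdot p$.

\emph{Step 3: definition of $\theta$.}
Fix a frame. On the open set of pairs $(x,y)\in X\times W$ for which the largest eigenvalue of $b(y)(x)$ is positive and simple, let $p(x,y)$ be the corresponding eigenprojection. Put $\mu(x,y)=\tr(c(x)p(x,y))$ and $\Omega=\{\re\mu<-1\}$, and define
\[
\Psi(x,y)=\big(y-j(x,p(x,y)),\ \im\mu(x,y)\big)\qquad((x,y)\in\Omega).
\]
Suppose $\Psi(x,y)=0$, and write $p=p(x,y)$. Then $b(y)(x)=c\cdot p$, so $p=c\cdot p$. Thus $p$ is an eigenline of $u(x)$. Its eigenvalue $1+\mu(x,y)$ is real and negative, so it equals $-1$. Conversely, if $u(x)p=-p$, then $(x,j(x,p))$ is a zero of $\Psi$. The pairs $(x,p)$ with $u(x)p=-p$ form a compact set, because $u$ is tame. So the zero set of $\Psi$ is compact, and we put $\theta(u)=\langle\Psi,p\rangle$.

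This class does not depend on the frame. Given frames $(W,b,j)$ and $(W',b',j')$, consider the two paths of frames
\[
\big(W\oplus W',\ b+tb',\ (j,0)\big),\qquad\big(W\oplus W',\ b+b',\ ((1-t)j,tj')\big)\qquad(t\in[0,1]).
\]
The first starts at a frame whose equation is $\Psi\times\id_{W'}$, and it ends where the second starts. A path of frames is a frame over $X\times[0,1]$, so it gives a homotopy with compact total zero set. The claim follows by symmetry.

Frames pull back along proper maps, and a frame in an ideal is a frame in $C$. Hence $\theta(u)$ is natural in the sense of (2). Applying this to $X\times[0,1]$ shows that $\theta(u)$ depends only on $[u]$. This proves (1) and (2).

\emph{Step 4: rank one.}
In the situation of (3), we have $c(x)=(\lambda(x)-1)q(x)$ wherever $c(x)\neq0$, with $q(x)$ a rank-one projection. Then $c\cdot p=q(x)$ for all $p$, so the frame of Step 2 has $j(x,p)=j(x)$. Near the zero set $\{(x,j(x))\mid\lambda(x)=-1\}$, replace $p(x,y)$ by $p(x,(1-t)y+tj(x))$, also in the definition of $\mu$. This does not change the zero set. At $t=1$, we obtain the map $(y-j(x),\im\lambda(x))$ and the field $q(x)$, both defined on $\{\re\lambda<0\}\times W$. Deforming $j$ linearly to $0$, we see that $\theta(u)$ is the class of $f\mapsto f(\im\lambda)q$ on $\{\re\lambda<0\}$. This is $[u]$.
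\end{proof}

Call a compact invariant set $X_1\subset X$ a \emph{patch} if $C|_{X_1}$ contains an invariant projection which vanishes nowhere. Every point has a neighbourhood which is a patch. To see this, apply functional calculus to an invariant positive element at a gap in its spectrum at that point.

\begin{lem}\label{lem patch}
If $Y$ is a locally closed invariant subset of a patch, then $\theta$ is the identity on $K^H_1(SC|_Y)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem theta}(2), we may check $\theta(z)=z$ after applying any of the maps mentioned there, provided that it is injective on K-theory.

Glue two copies of $\overline Y$ along $\overline Y\setminus Y$ to obtain a compact space $Y'$, and pull $C$ back to $Y'$. One copy of $Y$ is open in $Y'$. Its complement is a copy of $\overline Y$, and the folding map retracts $Y'$ onto it. So the inclusion of the ideal over $Y$ is injective on K-theory. We may therefore assume that $Y$ is compact.

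Now $C|_Y\rtimes H$ has a full projection. Hence every element of $K^H_0(C|_Y)$ has the form $[p]-[q]$, with invariant projections $p,q\in C^s|_Y$. By Bott periodicity, $z$ is represented by the loop $\exp(2\pi itp)$ followed by the loop $\exp(-2\pi itq)$.

Let $Y''\to Y$ be the bundle of ordered decompositions $p=\sum p_k$ and $q=\sum q_l$ into rank-one projections. It is a compact $H$-space. Its fibres are products of flag manifolds, and its structure group is a product of projective unitary groups. The fibrewise Dolbeault operator has the trivial line bundle as its index. So it defines an equivariant $C(Y)$-linear KK-class which is a left inverse to $C(Y)\to C(Y'')$. Tensoring over $C(Y)$ with $SC|_Y$ shows that pull-back to $Y''$ is injective on K-theory.

Over $Y''$, the projections $p_k$ and $q_l$ are invariant. Our loop is homotopic to the one which runs through the loops $\exp(2\pi itp_k)$ and $\exp(-2\pi itq_l)$ on pairwise disjoint compact intervals. Lemma \ref{lem theta}(3) applies to this loop.
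\end{proof}

\begin{lem}\label{lem continuous trace}
If $C$ has continuous trace, then every $z\in K^H_1(SC)$ is geometric.
\end{lem}

\begin{proof}
The class $z$ comes from some $z_0\in K^H_1(SC|_{O_0})$, where $O_0\subset X$ is open, invariant and relatively compact. Cover $O_0$ by patches $X_1,\dots,X_m$, and put $O_k=O_0\setminus(X_1\cup\dots\cup X_k)$. Suppose that $z_{k-1}\in K^H_1(SC|_{O_{k-1}})$ is given. By Lemmas \ref{lem theta}(2) and \ref{lem patch}, the class $z_{k-1}-\theta(z_{k-1})$ restricts to zero on $O_{k-1}\cap X_k$. So it comes from some $z_k\in K^H_1(SC|_{O_k})$. Since $O_m$ is empty, $z$ is the sum of the images of the geometric classes $\theta(z_0),\dots,\theta(z_{m-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm geometric}]
It suffices to treat $K^H_1(SC)$ for all $C\in\Fell^H$. Indeed, $K^H_1(C)\cong K^H_1(S^2C)$ by a geometric equivalence. For $z\in K^H_0(C)$, the suspension $Sz$ lies in $K^H_1(SC)$. If it is geometric, then so is $S^2z$, and hence so is $z$ by Lemma \ref{lem calculus}(4).

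Let $z\in K^H_1(SC)$. By continuity of K-theory, we may assume that $C$ is generated as an ideal by a finite family $(a_i)_{i\in I}$ of abelian elements, where $H$ acts on $I$ and $h\cdot a_i=a_{hi}$. For $\pi\in\widehat C$, put $I(\pi)=\{i\mid\pi(a_i)\neq0\}$. This set is nonempty. Let $W=\C^I$ and
\[
Y=\{(w,\pi)\in W\times\widehat C\mid\text{every $i$ at which $\re w_i$ is maximal belongs to $I(\pi)$}\}.
\]
The set $Y$ is open and invariant. It is Hausdorff, because two of its points with the same $w$ lie in one of the open Hausdorff sets $W\times\{\pi\mid\pi(a_i)\neq0\}$. So the corresponding ideal $J\subset C_0(W)\otimes C$ has continuous trace.

We claim that the quotient by $J$ has trivial $K^H_*$. Filter it by the open sets $\{|I(\pi)|\geq m\}$. The subquotients are the algebras $\bigoplus_{|F|=m}C_0(Z_F)\otimes C_F$, where $\emptyset\neq F\subsetneq I$, where $C_F$ is the subquotient of $C$ with spectrum $\{I(\pi)=F\}$, and where
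\[
Z_F=\Big\{w\ \Big|\ \max_{i\notin F}\re w_i\geq\max_{i\in F}\re w_i\Big\}.
\]
Translation in the direction of the indicator function of $I\setminus F$ identifies $Z_F$ with $[0,\infty)\times\partial Z_F$, compatibly with $H$. So the subquotients are equivariantly contractible, and the claim follows.

Thus the image of $z$ under $\beta_W$ comes from $K^H_1(SJ)$. Lemmas \ref{lem continuous trace} and \ref{lem calculus} finish the proof.
\end{proof}

\subsection{Fell algebra models for the bootstrap class}

We return to an arbitrary countable group $\Gamma$. A \emph{cell} is an algebra $c_0(\Gamma/H)\otimes C_0(\R^k)$ with $H$ finite cyclic and $k\in\{0,1\}$. Theorem \ref{thm geometric} and Lemma \ref{lem calculus}(2),(3) give the following.

\begin{cor}\label{cor cells}
Every $\KK^\Gamma$-class from a countable direct sum of cells to an algebra in $\Fell^\Gamma$ is geometric.
\end{cor}

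\begin{thm}\label{thm Fell model}
For every $\Gamma$-algebra $B$, there are $C\in\Fell^\Gamma\cap\Boot^\Gamma$ and $\varphi\in\KK^\Gamma(C,B)$ such that $\varphi$ is bijective on $K^H_*$ for all finite cyclic $H\subset\Gamma$. In particular, every object of $\Boot^\Gamma$ is $\KK^\Gamma$-equivalent to an amenable action on a Fell algebra.
\end{thm}

\begin{proof}
Let $C_1$ be the direct sum of one cell for each element of each $K^H_k(B)$. The tautological class $\varphi_1\colon C_1\to B$ is surjective on all $K^H_*$.

Suppose that $C_n\in\Fell^\Gamma\cap\Boot^\Gamma$ and $\varphi_n\colon C_n\to B$ are given. Let $T_n$ be the direct sum of one cell for each element of each $K^H_k(C_n)$ which is killed by $\varphi_n$. The tautological class $\psi_n\colon T_n\to C_n$ is geometric by Corollary \ref{cor cells}. By Lemma \ref{lem calculus}(6), it is followed in an exact triangle by a geometric class $\kappa_n\colon C_n\to C_{n+1}$, with $C_{n+1}\in\Fell^\Gamma\cap\Boot^\Gamma$. Since $\varphi_n\psi_n=0$, there is $\varphi_{n+1}$ with $\varphi_{n+1}\kappa_n=\varphi_n$. As $\kappa_n$ kills the kernel of $\varphi_n$ on each $K^H_*$, we get $\varinjlim K^H_*(C_n)\cong K^H_*(B)$.

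The endomorphism $\id-\bigoplus_n\kappa_n$ of $\bigoplus_nC_n$ is geometric by Lemma \ref{lem calculus}. Its cofibre is the homotopy colimit of the $C_n$. By Lemma \ref{lem calculus}(6), this is represented by some $C\in\Fell^\Gamma\cap\Boot^\Gamma$. The $\varphi_n$ factor through a class $\varphi\colon C\to B$, and $K^H_*(C)=\varinjlim K^H_*(C_n)$. This proves the first assertion. If $B\in\Boot^\Gamma$, then the cofibre of $\varphi$ lies in $\Boot^\Gamma$ and has trivial $K^H_*$, so it is zero.
\end{proof}

\begin{cor}\label{cor recognition}
A $\Gamma$-algebra $B$ belongs to $\Boot^\Gamma$ if and only if $B\in\Prop^\Gamma$ and the restriction of $B$ to each finite subgroup $F$ belongs to $\Boot^F$.
\end{cor}

\begin{proof}
The ``only if'' part holds for the generators, and hence in general. Conversely, let $N$ be the cofibre of $\varphi\colon C\to B$. Its restriction to a finite subgroup $F$ lies in $\Boot^F$ and has trivial $K^H_*$ for all cyclic $H\subset F$, so it is zero. By adjunction, $\KK^\Gamma(A,N)=0$ for all $A\in\Prop^\Gamma$. Since $N\in\Prop^\Gamma$, we get $N=0$.
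\end{proof}

\subsection{Kirchberg models with invariant Cartan subalgebras}

We first replace a Fell algebra by a groupoid C*-algebra with enough diagonal projections. These projections are needed for coactions on unital algebras.

\begin{prop}\label{prop groupoid}
Every $C\in\Fell^\Gamma$ is $\KK^\Gamma$-equivalent to a nuclear algebra $M=C^*_r(G,\Sigma)$ with an amenable action which comes from an action on the twisted \'etale groupoid $(G,\Sigma)$. We may arrange that every element of $K_0(M)$ is the class of a nonzero projection in $C_0(G^{(0)})$. The groupoid $G$ need not be effective.
\end{prop}

\begin{proof}
Let $P=\bigoplus_{z\in K_0(C)}c_0(\Gamma)$, and let $\zeta\colon P\to C$ send the projection $\delta_e$ of the summand $z$ to $z$. By Corollary \ref{cor cells}, the class $(\id,-\zeta)\colon P\to P\oplus C$ is geometric. So it is represented by a surjection $q\colon T\to P\oplus C$, where $T\in\Fell^\Gamma$ is equivalent to $P$.

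We use an equivariant version of a construction in \cite{HKS}. Choose abelian elements $a_n$ which generate $T$ as an ideal. For $i=(n,g)\in I=\N\times\Gamma$, put $a_i=g\cdot a_n$. Define
\[
T'=\overline{\Span}_{i,j}\ e_{i,j}\otimes a_iTa_j\subset\K(\ell^2I)\otimes T,\qquad D_T=\bigoplus_ie_{i,i}\otimes\overline{a_iTa_i}.
\]
Then $T'$ is an invariant full hereditary subalgebra, so it is equivariantly Morita equivalent to $T$. The invariant subalgebra $D_T$ is Cartan in $T'$. Indeed, it is maximal abelian and contains an approximate unit, the spanning elements normalise it, and compression to the diagonal is a faithful expectation. Write $T'=C^*_r(G_T,\Sigma_T)$, where $G_T$ is amenable.

The map $\id\otimes q$ restricts to a surjection $q'\colon T'\to P'\oplus C'$, where $P'$ and $C'$ are Morita equivalent to $P$ and $C$. The kernel $J$ of $q'$ is generated by $J\cap D_T$. The algebra $P'$ is a direct sum of elementary algebras, each of which contains a rank-one projection in $q'(D_T)$.

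Let $Q$ be the C*-algebra of the graph with vertices $v_0,v_1,\dots$ in which $v_0$ is a sink, and each $v_n$ with $n\geq1$ emits one loop and one edge to $v_{n-1}$. Its K-groups are the kernel and cokernel of the bijection $\bigoplus_{n\geq1}\Z\to\bigoplus_{n\geq0}\Z$ given by $\delta_n\mapsto-\delta_{n-1}$. So $Q$ is KK-contractible by the UCT. It is the C*-algebra of an amenable \'etale groupoid $G_Q$, and the finite paths ending at $v_0$ form an open orbit which gives an ideal $\K\subset Q$. Let $\Gamma$ act trivially on $Q$, and put
\[
M=(T'\otimes Q)/(J\otimes\K).
\]
This is the twisted C*-algebra of the restriction of $G_T\times G_Q$ to a closed invariant set. The action of $\Gamma$ on it is amenable. We have an extension
\[
0\longrightarrow(P'\oplus C')\otimes\K\longrightarrow M\longrightarrow T'\otimes(Q/\K)\longrightarrow0,
\]
which is the push-out along $q'$ of the extension $T'\otimes\K\to T'\otimes Q\to T'\otimes(Q/\K)$. Both are equivariantly semisplit, by the Choi--Effros theorem for $Q$. Since $T'\otimes Q$ is contractible, we obtain an exact triangle containing
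\[
P\xrightarrow{\ (\id,-\zeta)\ }P\oplus C\xrightarrow{\ (\iota_P,\iota_C)\ }M.
\]
Hence $\iota_C$ is an equivalence and $\iota_P=\iota_C\zeta$. The diagonal rank-one projections in $P'\otimes\K$ therefore represent all of $K_0(M)$.
\end{proof}

\begin{thm}\label{thm Kirchberg model}
Every object of $\Boot^\Gamma$ is $\KK^\Gamma$-equivalent to an amenable outer action on a stable Kirchberg algebra $B$ which has an invariant subalgebra $D$ with the following properties.
\begin{enumerate}
\item $D$ is a Cartan subalgebra of both $B$ and $B\rtimes_r\Gamma$.
\item Every element of $K_0(B)$ is the class of a nonzero projection in $D$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm Fell model}, we may start from an algebra $M=C^*_r(G,\Sigma)$ as in Proposition \ref{prop groupoid}. Denote its action by $\gamma$ and its canonical expectation by $E$.

\emph{Step 1: the algebra.}
Let $\pi_0$ be the direct sum of the regular representations at a countable dense set of units. It is faithful and acts on $\ell^2(\Lambda_0)$, where $\Lambda_0$ is a countable set of arrows. Put $\Lambda=\N\times\Gamma\times\Lambda_0$ and $\pi=\bigoplus_{n,g}\pi_0\circ\gamma_g^{-1}$. Together with the left translation of $\Gamma$ on $\Lambda$, this is a covariant representation on $\ell^2(\Lambda)$. A section supported in a bisection acts by a weighted partial permutation of $\Lambda$, and the diagonal part of $\pi(m)$ is $\pi(E(m))$.

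Let $\mathcal T$ be the Toeplitz--Pimsner algebra of the correspondence $\ell^2(\Lambda)\otimes M$ with left action $\pi\otimes1$. It is nuclear \cite{Kat04}, and its $\Gamma$-action is amenable \cite[Section 6]{OS}. The inclusion $M\to\mathcal T$ is a $\KK^\Gamma$-equivalence (\cite{Pim}; see \cite[Section 2]{Mey} for the equivariant version). Since $\pi(M)$ contains no nonzero compact operator, $\mathcal T$ is also the Cuntz--Pimsner algebra.

\emph{Step 2: a representation on infinite words.}
Let $\Omega$ be the set of sequences $\omega=(\omega_1,\omega_2,\dots)$ in $\Lambda$ whose $\N$-coordinates are eventually strictly increasing. We have $\Omega=\Lambda\times\Omega$. On $\ell^2(\Omega)$, let $\rho(m)$ act as $\pi(m)$ on the first letter. For a finite word $\mu$, put $T_\mu\delta_\omega=\delta_{\mu\omega}$, and let $U_g$ act by $g$ on every letter.

The formula $\delta_s\otimes m\mapsto T_s\rho(m)$ defines a representation of the correspondence. No $\omega\in\Omega$ is eventually periodic, so there is a function $\deg\colon\Omega\to\Z$ with $\deg(s\omega)=\deg(\omega)+1$. It implements a gauge action. By the gauge-invariant uniqueness theorem \cite{Kat04}, we may identify
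\[
\mathcal T=\overline{\Span}\{T_\mu\rho(m)T_\nu^*\mid\mu,\nu\text{ finite words},\ m\in M\}.
\]
The unitaries $U_g$ implement the action of $\Gamma$. Let $\mathcal R$ be the closed span of the spaces $\mathcal TU_g$.

Let $a=T_\mu\rho(m)T_\nu^*U_g$ and $\omega\in\Omega$, and let $\omega|k$ be the prefix of length $k$. We claim that
\begin{equation}\label{eq excision}
T_{\omega|k}^*\,a\,T_{\omega|k}=\langle\delta_\omega|a\delta_\omega\rangle\,1\qquad\text{for all large }k.
\end{equation}
Indeed, $aT_{\omega|k}$ is either zero or an $\ell^2$-combination of the operators $T_\sigma U_g$, where $\sigma$ runs over the words $\mu\,s\,(g\omega_{|\nu|+2})\cdots(g\omega_k)$ with $s\in\Lambda$. If $|\mu|\neq|\nu|$ or $g\neq e$, then $\omega_i\neq g\omega_{i+|\nu|-|\mu|}$ for all large $i$, and both sides of \eqref{eq excision} vanish. Otherwise, both sides vanish unless $\mu=\nu=\omega|l$ for some $l$. In that case, both are the diagonal entry of $\pi(m)$ at $\omega_{l+1}$.

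\emph{Step 3: the Cartan subalgebra.}
Let $\Delta$ be the faithful expectation of $B(\ell^2\Omega)$ onto $\ell^\infty(\Omega)$. The computation above shows that $\Delta(a)=0$ unless $\mu=\nu$ and $g=e$, and that then $\Delta(a)=T_\mu\rho(E(m))T_\mu^*$. Hence
\[
D_0:=\overline{\Span}\{T_\mu\rho(d)T_\mu^*\mid\mu\text{ a finite word},\ d\in C_0(G^{(0)})\}=\Delta(\mathcal R)=\mathcal R\cap\ell^\infty(\Omega).
\]
Since $\Delta$ is faithful and kills $\mathcal TU_g$ for $g\neq e$, we have $\mathcal R\cong\mathcal T\rtimes_r\Gamma$.

The functions in $D_0$ separate the points of $\Omega$ and have no common zero. So the commutant of $D_0$ is $\ell^\infty(\Omega)$, and $D_0$ is maximal abelian in $\mathcal R$. If $m$ is supported in a bisection, then $a$ is a weighted partial permutation of $\Omega$, so it normalises $\mathcal R\cap\ell^\infty(\Omega)$. Also $\rho(C_0(G^{(0)}))$ contains an approximate unit of $\mathcal R$. Thus $D_0$ is Cartan in $\mathcal T$ and in $\mathcal R$. It is clearly invariant.

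\emph{Step 4: pure infiniteness and outerness.}
Let $a\in\mathcal T$ be positive and nonzero, and choose $\omega$ with $t=\langle\delta_\omega|a\delta_\omega\rangle>0$. For $b\in\mathcal T$, the elements $x_k=t^{-1/2}T_{\omega|k}b$ lie in $\mathcal T$, and $x_k^*ax_k\to b^*b$ by \eqref{eq excision}. So $\mathcal T$ is simple and purely infinite.

Suppose that $g\neq e$ acts as $\Ad v$ with $v\in M(\mathcal T)$. For $0\neq d\in D_0$, the nonzero element $dv^*U_g\in\mathcal TU_g$ commutes with $D_0$. So it equals its image under $\Delta$, which is zero. This is a contradiction.

Finally, put $B=\mathcal T\otimes\K$ and $D=D_0\otimes c_0(\N)$. Property (2) is inherited from $M$.
\end{proof}

\subsection{Actions and coactions induced by groupoids}

The following proposition is an equivariant form of \cite[Theorem 3.1]{BL1}, and we follow the proof given there.

\begin{prop}\label{prop necessity}
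Let $\alpha$ be an amenable action of $\Gamma$ on a nuclear C*-algebra $B$. If $\alpha$ leaves a Cartan subalgebra invariant, then $(B,\alpha)\in\Boot^\Gamma$.
\end{prop}

\begin{proof}
Write $B=C^*_r(G,\Sigma)$, with $\Gamma$ acting on $(G,\Sigma)$, and put $\mathcal G=G\rtimes\Gamma$ and $X=G^{(0)}$. Since $C^*_r(\mathcal G,\Sigma\rtimes\Gamma)=B\rtimes_r\Gamma$ is nuclear, $\mathcal G$ is amenable. The stabilisation trick \cite{vEW} replaces the twist $\Sigma\rtimes\Gamma$ by a Morita equivalent action of $\mathcal G$ on a continuous-trace algebra $\mathcal K$ over $X$. Taking crossed products by the normal subgroupoid $G$, we see that $B$ is $\Gamma$-equivariantly Morita equivalent to $\mathcal K\rtimes G$.

Take $Z$ and $\mathcal A$ from Theorem \ref{thm Tu}. Then $\mathcal K$ is $\KK^{\mathcal G}$-equivalent to $\mathcal K\otimes_{C_0(X)}\mathcal A$. Apply Le Gall's descent \cite{LG} for $G$. The group $\Gamma$ acts on the crossed product by $G$ of a $\mathcal G$-equivariant Kasparov cycle, so this descent takes values in $\KK^\Gamma$. Hence $B$ is $\KK^\Gamma$-equivalent to
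\[
B'=(\mathcal K\otimes_{C_0(X)}\mathcal A)\rtimes G.
\]
This is an algebra over the proper $\Gamma$-space $Z/G$, so $B'\in\Prop^\Gamma$. By Theorem \ref{thm Tu}, it is also an inductive limit of type I $\Gamma$-algebras. So its restriction to each finite subgroup $F$ lies in $\Boot^F$. Now apply Corollary \ref{cor recognition}.
\end{proof}

\begin{thm}\label{thm action}
Let $\alpha$ be an amenable outer action of a countable group $\Gamma$ on a stable Kirchberg algebra $B$. Then $\alpha$ is cocycle conjugate to an action which leaves a Cartan subalgebra invariant if and only if $(B,\alpha)\in\Boot^\Gamma$.
\end{thm}

\begin{proof}
Cocycle conjugacy preserves amenability and the $\KK^\Gamma$-equivalence class. So Proposition \ref{prop necessity} gives one implication. Theorems \ref{thm Kirchberg model} and \ref{thm GS} give the other.
\end{proof}

For coactions, no stability assumption or cocycle perturbation is needed.

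\begin{thm}\label{thm coaction}
Let $\delta$ be a minimal coaction of a countable group $\Gamma$ on a nuclear C*-algebra $A$. Assume that $A_e$ is a Kirchberg algebra. Then the following are equivalent.
\begin{enumerate}
\item $\delta$ is induced by a cocycle on a twisted effective \'etale groupoid.
\item $A_e$ contains a Cartan subalgebra of $A$.
\item $(A\rtimes_\delta\Gamma,\widehat\delta\,)$ belongs to $\Boot^\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Proposition \ref{prop Komura}. Put $B=(A\rtimes_\delta\Gamma)\otimes\K$, $\alpha=\widehat\delta\otimes\id$ and $p=1\otimes e_{e,e}\otimes e_{1,1}\in M(B)$. Then $A\cong p(B\rtimes_r\Gamma)p$ as graded algebras. Since $A_e$ is simple and every $A_s$ is nonzero, $p$ is full in $B$. So $B$ is a stable Kirchberg algebra. The action $\alpha$ is amenable, because $B\rtimes_r\Gamma$ is Morita equivalent to $A$. It is also outer. Indeed, suppose $\alpha_g=\Ad v$ with $g\neq e$, and let $u_g$ be the canonical unitary of the crossed product. Then $pv^*u_g$ is a unitary multiplier of $A$ of degree $g$ which commutes with $A_e$. This contradicts minimality.

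Assume (2), and let $D\subset A_e$ be Cartan in $A$. Each $A_s$ is a closed linear span of normalisers by Proposition \ref{prop Komura}. Hence $D\otimes c_0(\Gamma)\otimes c_0(\N)$ is a Cartan subalgebra of $B$. It is invariant, so Proposition \ref{prop necessity} gives (3).

Assume (3). By Theorem \ref{thm GS}, $\alpha$ is cocycle conjugate to the action of Theorem \ref{thm Kirchberg model}. A cocycle conjugacy induces an isomorphism of crossed products which preserves the gradings. So $B$ contains a Cartan subalgebra $D$ of $B\rtimes_r\Gamma$ whose nonzero projections represent all of $K_0(B)$.

By Zhang's dichotomy, $A_e=pBp$ is either unital or stable. In the first case, $p\in B$, and $p$ is Murray--von Neumann equivalent in $B$ to a projection $p'\in D$. In the second case, $p$ is equivalent in $M(B)$ to $p'=1$, by Brown's stabilisation theorem; see \cite{Ror} for these standard facts. In both cases, the partial isometry has degree $e$. So $A\cong p'(B\rtimes_r\Gamma)p'$ as graded algebras. The subalgebra $p'D$ is Cartan in this corner and has degree $e$. This proves (2).
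\end{proof}

\begin{cor}\label{cor Haagerup}
Assume that $\Gamma$ has the Haagerup property, for example that it is amenable or free. Then the equivalent conditions of Theorem \ref{thm action}, respectively Theorem \ref{thm coaction}, hold if and only if the restriction of $\alpha$, respectively $\widehat\delta$, to each finite subgroup $F$ is $\KK^F$-equivalent to an action on a type I algebra. If $\Gamma$ is also torsion-free, they hold if and only if $B$, respectively $A_e$, satisfies the UCT.
\end{cor}

\begin{proof}
In this case $\Prop^\Gamma=\KK^\Gamma$. Apply Corollary \ref{cor recognition} and the description of $\Boot^F$ in Subsection \ref{subsec KK}.
\end{proof}

\begin{ex}
Let $K$ be a second countable compact connected abelian group, such as a torus. Suppose that $K$ acts faithfully on a nuclear C*-algebra $A$, that $A^K$ is a Kirchberg algebra, and that $(A^K)'\cap M(A)=\C$. This action is a minimal coaction of the torsion-free abelian group $\widehat K$. So it fixes a Cartan subalgebra of $A$ pointwise if and only if $A^K$ satisfies the UCT. In that case, there are a twisted effective \'etale groupoid $(G,\Sigma)$ and a cocycle $c\colon G\to\widehat K$ such that $A\cong C^*_r(G,\Sigma)$ and $(k\cdot f)(\gamma)=\langle k,c(\gamma)\rangle f(\gamma)$.

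Similarly, let a torsion-free amenable group $\Gamma$ act outerly on a Cuntz algebra $\mathcal O_n$ with $2\leq n\leq\infty$. Applying Corollary \ref{cor Haagerup} to the dual coaction, we find that $\mathcal O_n$ contains a Cartan subalgebra of $\mathcal O_n\rtimes\Gamma$.
\end{ex}

\begin{ex}\label{ex twist}
The twist in Theorem \ref{thm coaction} cannot be omitted. Let $\Gamma=(\Z/3\Z)^2$ act on $M_3$ by conjugation with the clock and shift matrices. This action lies in $\Boot^\Gamma$. Let $B$ be its model from Theorem \ref{thm Kirchberg model}. The dual coaction $\delta$ on $A=B\rtimes\Gamma$ is induced by a cocycle on a twisted groupoid.

Suppose that it is also induced by a cocycle on an untwisted groupoid $G$. Complex conjugation on $C_c(G)$ extends to a conjugate linear automorphism of $A$ which preserves each $A_s$. So $A\rtimes_\delta\Gamma$ is equivariantly isomorphic to its complex conjugate. As it is $\KK^\Gamma$-equivalent to $M_3$, we get $M_3\cong\overline{M_3}$ in $\KK^\Gamma$. Hence
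\[
M_3\otimes M_3\cong M_3\otimes\overline{M_3}\cong\C\quad\text{in }\KK^\Gamma.
\]
The $2$-cocycle attached to $M_3\otimes M_3$ is the square of the one attached to $M_3$, so it is still nondegenerate. Thus $(M_3\otimes M_3)\rtimes\Gamma$ is a full matrix algebra and has $K_0=\Z$, whereas $K_0(\C\rtimes\Gamma)=\Z^9$. This is a contradiction.
\end{ex}

\end{document}
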